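# Poisson comparison for weakly reversible reaction networks, uniformly over all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the rates of a stochastic reaction network lie within a factor $K$ of those of a complex-balanced system. Every weakly reversible mass-action system has this form. We prove that each stationary factorial moment lies within a factor $K^A$ of its product-Poisson value. The exponent depends only on the network and the moment, and not on the volume, the conserved quantities, the relative abundances or the separation of time scales. We obtain equally uniform tail bounds and bounds on time averages. As consequences we prove a stochastic permanence theorem and an averaging principle for arbitrary complex-balanced fast subnetworks with both abundant and discrete species.

## 1. Introduction

Fromion, Robert and Zaherddine [FRZ] prove an averaging principle for the pairing network $Z+F_j\rightleftharpoons S_j$, $\emptyset\rightleftharpoons Z$. Such theorems need bounds on copy numbers that are uniform in the scaling parameter, and an identification of the fast equilibrium. Both are usually obtained one network at a time. Here we derive both from the structure of the network.

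### Setting

A network is a finite set of reactions $r:y_r\to y_r'$ between complexes in $\mathbb N^d$. Put $\zeta_r=y_r'-y_r$ and $D=\max_r|y_r|$, where $|\cdot|$ is the $\ell^1$ norm. We use multi-index notation, with $(x)_y=x!/(x-y)!$ if $x\ge y$ and $(x)_y=0$ otherwise. We write $\hat x_i=\max(x_i,1)$.

All networks are **weakly reversible**: every reaction lies on a directed cycle of complexes. Reachability is then an equivalence relation $\sim$ on $\mathbb N^d$, and $x\sim x'$ implies $x+z\sim x'+z$ for $z\in\mathbb N^d$. Its equivalence classes are called *classes*.

A complex-balanced system is given by $c\in(0,\infty)^d$ and a *circulation* $J$, that is, numbers $J_r>0$ with equal inflow and outflow at every complex. Its rates and its stationary law on a class $\Gamma$ are [ACK]
$$\lambda_r^*(x)=J_r\,c^{-y_r}(x)_{y_r},\qquad \pi(x)\propto \frac{c^x}{x!}\quad(x\in\Gamma).$$

For $K\ge2$, a **$K$-perturbation** is a Markov chain jumping from $x$ to $x+\zeta_r$ at any rates satisfying
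$$K^{-1}\lambda^*_r(x)\le\lambda_r(x)\le K\lambda^*_r(x).$$
A state $x\in\Gamma$ is a **$t$-mode** if $\pi(x')\le e^{t|x'-x|}\pi(x)$ for all $x'\in\Gamma$. A maximizer of $\pi$ is a $t$-mode for every $t\ge0$.

Every weakly reversible mass-action system is a $K$-perturbation for some $K$. Moreover, one $K$ often serves a whole scaling family. Suppose that at the state $c=(N^{\gamma_i})$ the deterministic flux of reaction $r$ has order $N^{\rho_r}$. If each $r$ lies on a cycle $\ell_r$ of reactions with exponents at least $\rho_r$, then $J=\sum_rN^{\rho_r}\mathbf 1_{\ell_r}$ gives a $K$ independent of $N$.

### Previous results

Anderson and Kim [AK] conjectured that weak reversibility implies positive recurrence. This was proved in November 2026 by Peng, Deng, Zou and Li [PDZL] and by Cappelletti and Cuniberti [CC], the latter for state-dependent rate coefficients. The first paper also bounds the stationary law $\mu$:
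$$x!\,\mu(x)\le C_\delta\, e^{\delta m\log(2+m)},\qquad m=\max_ix_i .$$
These results concern one fixed system. The constant $C_\delta$ depends on the rates and the class, so the bound does not control scaling limits.

Deterministic boundedness, persistence and permanence were proved in [O1, O2]. Stochastic estimates uniform in the volume were known under further hypotheses, such as complex balance or the strongly endotactic condition of [ADE]. The general multiscale theory of Kang and Kurtz [KK] leaves tightness and ergodicity to be verified, which has been done for particular families, as in [FRZ, LR].

### Results

**Theorem 1 (Poisson comparison).** For every weakly reversible network there are constants $A$ and $A_\alpha$, $\alpha\in\mathbb N^d$, with the following property. For all $c$, $J$, $K\ge2$ and $\Gamma$, every $K$-perturbation is non-explosive and positive recurrent on $\Gamma$, and its stationary law $\mu$ satisfies:

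**(i)** For every $\alpha$,
$$K^{-A_\alpha}\,\pi[(X)_\alpha]\le\mu[(X)_\alpha]\le K^{A_\alpha}\,\pi[(X)_\alpha].$$

**(ii)** For every $(\log K)$-mode $x^*$, every $i$ and every $u\ge1$,
$$\mu(X_i\ge u)\le\Big(\frac{K^A\hat x_i^*}{u}\Big)^u,\qquad \mu\big(\hat X_i\le K^{-A}\hat x^*_i\big)\le\exp(-K^{-A}\hat x_i^*).$$

The new content is the two-sided comparison and the uniformity in $c$, $J$ and $\Gamma$. Part (i) applies even to species that are present with arbitrarily small probability. The example $\emptyset\rightleftharpoons X$ with $c\to\infty$ shows that a power of $K$ is necessary, and that $\mu$ and $\pi$ can be asymptotically singular.

**Theorem 2 (all time horizons).** Start a $K$-perturbation at a $(\log K)$-mode $x^*$, and let $\mu_T=T^{-1}\int_0^T\mathrm{Law}(X_s)\,ds$. For every $T>0$, the upper bound in (i) and both bounds in (ii) hold for $\mu_T$ up to a factor $6\cdot3^d$. The exponents again depend only on the network and $\alpha$.

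**Corollary 3 (stochastic permanence).** Consider a weakly reversible mass-action system in volume $V$, with rates $\kappa_rV^{1-|y_r|}(x)_{y_r}$. Let $\mu_V$ be its stationary law on the class of $x^V$, where $x^V/V\to x^0\in(0,\infty)^d$. There is $C$ such that, for large $V$,
$$\mu_V\big(X/V\notin[C^{-1},C]^d\big)\le Ce^{-V/C}.$$
Every limit law of $X/V$ is invariant for the mass-action ODE and is compactly supported in the positive compatibility class of $x^0$. If an equilibrium attracts that whole class, the limits $V\to\infty$ and $t\to\infty$ commute.

*Proof.* Take $c=x^*=x^V$ and $J=VJ^0$ for a fixed circulation $J^0$. Then $K$ is independent of $V$, and (ii) gives the bound. Invariance follows from Kurtz's law of large numbers [Ku]. An invariant law carried by the basin of an equilibrium is the point mass there. ∎

For averaging, split the reactions into two weakly reversible sets, $\mathcal R_f$ (fast) and $\mathcal R_s$ (slow). Fix $K$, and let $c$, $J$, the rates, the horizon $T$ and the deterministic initial state $X_0$ depend on $N$. Assume:

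* $J$ is a circulation on each of $\mathcal R_f$ and $\mathcal R_s$.
* The chain is a $K$-perturbation with $\lambda_r=\lambda_r^*$ on $\mathcal R_f$.
* $K^{-1}\le\hat X_{0,i}/c_i\le K$ for all $i$.
* The time scales separate:
$$\varepsilon_N:=\frac{|c|/T+\max_{\mathcal R_s}J_r}{\min_{\mathcal R_f}J_r}\longrightarrow0 .$$

Let $\pi_x$ be $\pi$ conditioned on the class of $x$ in the fast network.

**Theorem 4 (averaging principle).** Fix $\alpha$, and put $u(x)=(x)_\alpha/c^\alpha$ and $\bar u(x)=\pi_x[u]$. Then
$$\mathbb E\sup_{s\le T}\Big|\frac1T\int_0^s(u-\bar u)(X_v)\,dv\Big|\longrightarrow0 .$$

Thus slow mass-action propensities can be replaced by explicit functions of the fast class. No tightness, ergodicity or mixing assumption is needed, and the species may have any number of different orders of magnitude. The model of [FRZ] with interior initial data is the case $c_Z=1$, $c_{F_j}\asymp c_{S_j}\asymp N$, $T\asymp N$, where $\varepsilon_N\asymp1/N$.

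The exponents in Theorems 1 and 2 come from a compactness argument and are not explicit.

### Method

Suppose that $\mu$, tilted by $e^{W\cdot x}$, concentrates near $ce^{W+w}$. Then $w$ plays the role of the gradient of $\log(\mu/\pi)$. Section 4 finds a tilt for which $W$ and $w$ order nearby states in the same way. Section 3 shows that stationarity then forces the mass onto approximate modes. Sections 5 and 6 apply this fact to enlarged networks.

The affine functions of Section 4 adapt an idea of [O1]. Minimax path heights go back to Freidlin and Wentzell, and are combined with Dickson's lemma in [PDZL, CC]. Section 7 uses the entropy method of [GPV]. No result of [O1, O2, PDZL, CC] is used.

## 2. Preliminaries

We repeatedly use **Dickson's lemma**: every sequence in $\mathbb N^d$ has a non-decreasing subsequence, and every subset of $\mathbb N^d$ has finitely many minimal elements.

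Since $x!/x'!\le\hat x^{\,x-x'}$, we have
$$\pi(x')/\pi(x)\le(c/\hat x)^{x'-x}.\tag{1}$$
For $g\in\mathbb Z^d$ put
$$Q_g(x,x')=\frac{x!\,x'!}{(x+g)!\,(x'-g)!}.$$

**Lemma 5 (exchange).** There is $L$, depending only on the network, such that whenever $x\sim x'$ and $x_i>x_i'$, some $g$ with $|g|\le L$ and $g_i<0$ satisfies
$$x+g\sim x,\qquad x'-g\sim x',\qquad Q_g(x,x')\ge\max\Big(1,\frac{x_i}{x_i'+L}\Big).$$

*Proof.* Consider the triples $(z,u,v)\in\mathbb N^{3d}$ with $z+u\sim z+v$ and $u_i\ge1$. The triple $(x\wedge x',(x-x')_+,(x'-x)_+)$ lies above one of the finitely many minimal ones, say $(z,u,v)$. Take $g=v-u$. Since $x\ge z+u$ and $x'\ge z+v$, translation gives both equivalences.

The supports of $u$ and $v$ are disjoint. If $u_j>0$, the $j$th factor of $Q_g$ is
$$\prod_{k=0}^{u_j-1}\frac{x_j-k}{x_j'+u_j-k},$$
and every term is at least $1$. The case $v_j>0$ is symmetric. The term $j=i$, $k=0$ gives the remaining bound. ∎

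For two $t$-modes $x,x'$ of one class, $Q_g=\frac{\pi(x+g)\pi(x'-g)}{\pi(x)\pi(x')}\le e^{2Lt}$. Hence
$$\hat x_i\le(L+1)e^{2Lt}\,\hat x_i'.\tag{2}$$

**Reduction to cycles.** A circulation is a positive combination $\sum_\ell a_\ell\mathbf 1_\ell$ of simple directed cycles. Split each reaction into one copy for each of these cycles through it, sharing its rate in proportion to $a_\ell$. The chain is unchanged, and only finitely many lists of cycles can occur. We may therefore assume that the reactions are partitioned into cycles $\ell$, with $J_r=a_\ell$ on $\ell$. Let $r^+$ be the reaction following $r$ in its cycle.

Call a network **bounded** if all its classes are finite.

## 3. Aligned tilts sit at minimizers

A pair $(W,w)\in\mathbb R^m\times\mathbb R^m$ is **$(n,t)$-aligned** if, for each $v\in\mathbb Z^m$ with $\|v\|_\infty\le n$, the numbers $v\cdot W$ and $v\cdot w$ are both $0$, both at least $nt$, or both at most $-nt$.

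Given a finitely supported law $\mu$ on $\mathbb N^d$, a vector $c$, and $W,w\in\mathbb R^d$, put
$$E=W+w,\quad q_i=c_ie^{E_i},\quad \nu(x)\propto\mu(x)e^{W\cdot x},\quad \Pi(x)=\max\big(1,\max_ix_i/q_i\big)^D,$$
where $\nu$ is a probability. A state is **good** if $e^{-t}\le\hat x_i/q_i\le e^t$ for all $i$. We call $(W,w)$ an **$(n,t)$-tilt** of $\mu$ if it is $(n,t)$-aligned and
$$\nu[\Pi;\ X\text{ not good}]\le e^{-n(t+|w|)}.\tag{3}$$

**Proposition 6.** For each bounded network there is $n$ with the following property. Let $\mu$ be the stationary law of a $K$-perturbation on a class $\Gamma$, and let $(W,w)$ be an $(n,t)$-tilt of $\mu$ with $t\ge\log K$. Then $\nu$ gives mass at least $3/4$ to the good states that minimize both $W\cdot x$ and $w\cdot x$ on $\Gamma$.

*Proof.* For $r\in\ell$ put $k_r=a_\ell e^{E\cdot y_r}$. Then
$$\lambda_r(x)\le e^tk_r\Pi(x)\ \text{ for all }x,\qquad \lambda_r(x)\ge D^{-D}e^{-(D+1)t}k_r\ \text{ for good }x\ge y_r.\tag{4}$$
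Also $1\le\Pi\le e^{Dt}$ on good states.

Suppose there is a counterexample for every $n$, and index its data by $n$. Fix a non-principal ultrafilter on $\mathbb N$. "For most $n$" means for a set of $n$ in the ultrafilter.

**Step 1: orders of magnitude.** Let $\mathbb G$ be the space of real sequences modulo those satisfying $|u_n|\le Ct_n$ for some $C$ and most $n$. It is a totally ordered $\mathbb Q$-vector space: the class $[u_n]$ is positive when $u_n/t_n\to+\infty$ along the ultrafilter. Let $\mathbb G_0$ be the convex subspace represented by sequences that are $O(t_n+|w_n|)$. Without an index, $W,w,E$ now denote classes in $\mathbb G^d$. Let $\rho_r=[\log k_{r,n}]$, so that $\rho_{r^+}=\rho_r+E\cdot\zeta_r$.

For $\alpha\in\mathbb N^d$ define
$$\varphi(\alpha)=\big[-\log\nu_n[\Pi_n;X\ge\alpha]\big]$$
if this lies in $\mathbb G_0$. Otherwise the right side exceeds all of $\mathbb G_0$, and we set $\varphi(\alpha)=\infty$. The function $\varphi$ is non-decreasing and $\varphi(0)=0$.

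By alignment, $w\cdot v\mapsto W\cdot v$ defines a strictly increasing $\mathbb Q$-linear map $\iota$ on the span of the $w_i$. We extend it, still strictly increasing and linear, to the span of the $w_i$ and the finite values of $\varphi$. This can be done one generator at a time, provided that any countable sets $\{a^j\}<\{b^j\}$ in $\mathbb G$ are strictly separated by some element. To find one, let $m(n)$ be the largest $m\le n$ with
$$\max_{j\le m}a^j_n+mt_n\le\min_{j\le m}b^j_n-mt_n,$$
and choose $u_n$ between the two sides. Since $m(n)\to\infty$ along the ultrafilter, $[u_n]$ separates the sets.

Put $\psi=\iota\circ\varphi$ and $\chi=\varphi+\psi$, with $\iota(\infty)=\infty$. Both are non-decreasing. We have the following **sign rule**: for $v\in\mathbb Z^d$ and finite $\varphi(\alpha),\varphi(\beta)$, the three quantities
$$w\cdot v+\varphi(\alpha)-\varphi(\beta),\qquad W\cdot v+\psi(\alpha)-\psi(\beta),\qquad E\cdot v+\chi(\alpha)-\chi(\beta)$$
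have the same sign.

The main claim is that
$$\eta(x):=E\cdot x-\chi(x)\quad\text{is constant on each class.}\tag{5}$$

**Step 2: ponds.** A *step* is a pair $(x,r)$ with $x\ge y_r$. It leads to $x+\zeta_r$, and its *successor* is $(x+\zeta_r,r^+)$. Taking successors repeatedly gives a closed *loop*. The *height* $H(x,r)=E\cdot x-\rho_r$ is constant on each loop, so every step can be undone by steps of the same height.

For $h\in\mathbb G$, the *$h$-pond* of $x$ is the set of states reachable from $x$ by steps of height less than $h$. The $h$-ponds partition $\mathbb N^d$. Let $\mathcal N=\{v\in\mathbb Z^d:E\cdot v=0\}$.

We show that there is a finite set $\mathcal G\subset\mathbb Z^d$, with $E\cdot g>0$ on $\mathcal G$, such that
$$P\subset b+\mathbb N\mathcal G+\mathcal N\quad\text{whenever $P$ is a pond or a class and $b$ minimizes $E$ on $P$.}\tag{6}$$

Let $U$ be the set of states that do not minimize $E$ on their class. It is upward closed. For $x\in U$, let $\delta(x)$ be the minimum, over paths from $x$ to a state with smaller $E$, of the largest height on the path minus $E\cdot x$. Translating paths shows that $\delta$ is non-increasing.

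We claim that $\delta$ takes finitely many values. Otherwise Dickson's lemma gives $x^1\le x^2\le\cdots$ with $\delta(x^1)>\delta(x^2)>\cdots$. Call a step *low for $x$* if its height minus $E\cdot x$ is less than every $\delta(x^k)$. On an optimal path from $x^i$, let $(z^i,r_i)$ be the first step that is not low for $x^i$, and put
$$s_i=E\cdot(z^i-x^i)-\rho_{r_i}.$$
Then $\delta(x^k)\le s_i\le\delta(x^i)$ for some $k$, so $s_j<s_i$ for all large $j$. By Dickson's lemma there are $i<j$ with $r_i=r_j$, $z^i\le z^j$ and $s_j<s_i$.

Go from $x^j$ to $z^j$ by steps low for $x^j$. Then follow a return path from $z^i$ to $x^i$ made of steps low for $x^i$, translated by $z^j-z^i$. It ends at $x'=x^i+z^j-z^i$, and
$$E\cdot(x'-x^j)=s_j-s_i<0.$$
The translated steps are low for $x'$, hence for $x^j$. This contradicts the definition of $\delta(x^j)$ and proves the claim.

For each value $\delta_0$ of $\delta$ and each minimal element $\alpha$ of $\{\delta\le\delta_0\}$, choose an optimal path from $\alpha$, ending at $\alpha'$, and put $\alpha-\alpha'$ in $\mathcal G$. If $x$ does not minimize $E$ on $P$, a translate of one of these paths leads within $P$ to some $x-g$ with $g\in\mathcal G$. Iterating gives (6).

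The group $\mathcal N$ is finitely generated. By alignment, for most $n$,
$$W_n\text{ and }w_n\text{ are positive on }\mathcal G\text{ and vanish on }\mathcal N.\tag{7}$$

**Step 3: a test function.** Suppose (5) fails. Then some loop is *unbalanced*, meaning that $\eta$ is not constant on it. Define the *strength* of a step as
$$\eta(x)-H(x,r)=\rho_r-\chi(x).$$
By Dickson's lemma, the values of $\chi$ contain no infinite strictly decreasing sequence. So the steps in unbalanced loops have a largest strength $\sigma\in\mathbb G$. Put $\theta_r=\rho_r-\sigma$.

Call a step a *link* if both it and its successor have strength at least $\sigma$. Then $\eta$ agrees at the two ends of a link, because in an unbalanced loop both strengths must equal $\sigma$. A step of strength greater than $\sigma$ lies in a balanced loop consisting entirely of links. Therefore every step $(x,r)$ that is not a link satisfies
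$$\chi(x)\ge\theta_r,\qquad\chi(x+\zeta_r)\ge\theta_{r^+},\qquad\text{with at least one inequality strict.}\tag{8}$$
A *cluster* is a connected component of the undirected graph of links. Clusters are finite, and $\eta$ is constant on each.

Let $\mathcal A$ consist of $0$ and the minimal elements of all the sets $\{\chi\ge\theta_r\}$ and $\{\chi>\theta_r\}$. It is finite. For each $x$, choose $\alpha(x)\in\mathcal A$ below $x$ with the largest value of $\chi$. Then $\chi(\alpha(x))\le\chi(x)$, and these two values compare in the same way with every $\theta_r$.

Choose representatives $\psi_n(\cdot)$ of $\psi(\cdot)$, equal to $\infty$ where $\psi=\infty$. Define
$$f_n(x)=\min_{x'\text{ in the cluster of }x}\exp\big(W_n\cdot x'-\psi_n(\alpha(x'))\big).$$
Stationarity gives
$$\sum_{(x,r)}\nu_n(x)\,e^{-W_n\cdot x}\,\lambda_{r,n}(x)\,\big(f_n(x+\zeta_r)-f_n(x)\big)=0.\tag{9}$$
By the *order* of a non-negative sequence we mean the class of its logarithm, allowing $-\infty$. We show that the positive terms of (9) have total order less than $\sigma$, while the negative terms have total order at least $\sigma$.

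**Step 4: the positive terms.** Links contribute zero. Divide the other steps into finitely many groups according to $r$, $\alpha=\alpha(x)$ and $\alpha'=\alpha(x+\zeta_r)$. By (4), the positive terms in one group sum to at most
$$e^{t_n}k_{r,n}\,\nu_n[\Pi_n;X\ge\alpha]\,e^{W_n\cdot\zeta_r-\psi_n(\alpha')}.$$
This vanishes if $\varphi(\alpha')=\infty$. If $\varphi(\alpha)$ and $\varphi(\alpha')$ are finite, its order can be written in two ways:
$$\big(\rho_r-\chi(\alpha)\big)+\Delta_W=\big(\rho_{r^+}-\chi(\alpha')\big)-\Delta_w,$$
where
$$\Delta_W=W\cdot\zeta_r+\psi(\alpha)-\psi(\alpha'),\qquad\Delta_w=w\cdot\zeta_r+\varphi(\alpha)-\varphi(\alpha').$$
By (8), both parenthesized terms are at most $\sigma$, and one is smaller. By the sign rule, $\Delta_W$ and $\Delta_w$ have the same sign. Whether that sign is negative, positive or zero, the order is less than $\sigma$.

If only $\varphi(\alpha)$ is infinite, the second expression applies with $\Delta_w$ exceeding all of $\mathbb G_0$. The conclusion is the same.

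**Step 5: a lower bound on $f_n$.** An unbalanced loop attaining $\sigma$ contains a step $(x^0,r_0)$ of strength $\sigma$ whose successor has smaller strength. Put
$$\Sigma=\{x\ge x^0:\chi(x)=\chi(x^0)\}.$$
We claim that for some $C$ and most $n$,
$$f_n(x)\ge\exp\big(W_n\cdot x-\psi_n(x^0)-Ct_n\big)\qquad\text{for all }x\in\Sigma.\tag{10}$$

Let $x\in\Sigma$, let $x'$ be in its cluster, and put $h=\eta(x)-\sigma$. Every step of height less than $h$ from a state of the cluster is a link. So the $h$-pond $P$ of $x'$ lies in the cluster.

This pond contains a state $z$ with $\chi(z)\in\{\theta_r\}_r$. If $x\in P$, take $z=x$. Otherwise some link has exactly one endpoint $z$ in $P$. Its height is at least $h$ because it crosses the boundary of $P$, and at most $h$ because it is a link. So it and its successor have strength exactly $\sigma$, as required.

Let $b$ minimize $E$ on $P$. Since $\eta$ is constant on the cluster,
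$$E\cdot(z-b)=\chi(z)-\chi(b).$$
By (6), the left side lies in $E\cdot\mathbb N\mathcal G$, which contains no infinite strictly decreasing sequence. The right side lies in $\{\theta_r\}_r-\chi(\mathbb N^d)$, which contains no infinite strictly increasing sequence. These two sets therefore have finite intersection.

Also $E\cdot(z-x)=\chi(z)-\chi(x^0)$ has finitely many possible values. Hence so does $E\cdot(b-x)$. By (6) there is a finite set $\mathcal V\subset\mathbb Z^d$, independent of $x$ and $x'$, with
$$x'-x\in\mathcal V+\mathbb N\mathcal G+\mathcal N.\tag{11}$$

Next, $E\cdot(x'-x)=\chi(x')-\chi(x^0)\ge\chi(\alpha(x'))-\chi(x^0)$. The sign rule gives
$$W\cdot(x'-x)+\psi(x^0)-\psi(\alpha(x'))\ge0\quad\text{in }\mathbb G.\tag{12}$$
For each $v\in\mathcal V$ and $\alpha\in\mathcal A$, the set of $m\in\mathbb N^{\mathcal G}$ with
$$W\cdot\Big(v+\sum_g m_gg\Big)+\psi(x^0)-\psi(\alpha)\ge0$$
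has finitely many minimal elements. For some $C$ and most $n$, the corresponding finitely many real inequalities hold up to an error $Ct_n$. By (7) and (11), the real version of (12) then holds with that error for all $x,x'$ simultaneously. This proves (10).

**Step 6: the negative terms.** For $x\in\Sigma$, monotonicity gives
$$\chi(x+\zeta_{r_0})\ge\chi(x^0+\zeta_{r_0})>\theta_{r_0^+}=\chi(x^0)+E\cdot\zeta_{r_0}.$$
The strict inequality also holds for $\chi(\alpha(x+\zeta_{r_0}))$. By the sign rule,
$$\psi(\alpha(x+\zeta_{r_0}))>\psi(x^0)+W\cdot\zeta_{r_0}.$$
Since $\mathcal A$ is finite, (10) gives $f_n(x+\zeta_{r_0})\le f_n(x)/2$ on all of $\Sigma$, for most $n$.

The set $\{x\ge x^0\}\setminus\Sigma$ is a finite union of sets $\{x\ge\beta\}$ with $\varphi(\beta)>\varphi(x^0)$. Together with (3), this shows that the $\nu_n$-mass of the good states in $\Sigma$ has order $-\varphi(x^0)$.

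By (4) and (10), the steps $(x,r_0)$ from these states give negative terms of total order at least
$$\rho_{r_0}-\varphi(x^0)-\psi(x^0)=\sigma.$$
This contradicts (9) and proves (5).

**Step 7: conclusion.** Each minimal element $\alpha$ of $U$ is equivalent to some $\beta$ with $E\cdot\beta<E\cdot\alpha$. By (5), $\chi(\alpha)>0$, so $\varphi(\alpha)>0$. Hence $\nu_n(U)\to0$ along the ultrafilter.

By (6) and (7), for most $n$ every state outside $U$ minimizes both $W_n$ and $w_n$ on its class. By (3), the mass of good states tends to $1$. So most of our counterexamples satisfy the conclusion, a contradiction. ∎

## 4. Aligned tilts exist

The next lemma rounds numbers one at a time while maintaining alignment.

**Lemma 7.** For all $m\ge0$ and $n\ge1$ there are a constant $C_0$ and a map
$$p\mapsto(W,w,\tau),\qquad\mathbb R^m\to\mathbb R^m\times\mathbb R^m\times[1,C_0],$$
with these properties.

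**(a)** $(W,w)$ is $(n,\tau)$-aligned, $|w_k|\le C_0$, and $|W_k+w_k-p_k|\le\tau$.

**(b)** $(W_k,w_k)$ depends only on $p_1,\dots,p_k$, and $W_k$ is a non-decreasing right-continuous step function of $p_k$.

**(c)** Replacing $p_k$ by a number at distance greater than $\tau(p)$ from $W_k(p)+w_k(p)$ changes $W_k$ by at least $1/C_0$.

*Proof.* We use induction on $m$, with $\tau=1$ when $m=0$. Apply the case $m-1$ with $3n^4$ in place of $n$, obtaining $(W,w,\tau)$. Call the points
$$(v\cdot W,\ v\cdot w)/j\in\mathbb R^2,\qquad v\in\mathbb Z^{m-1},\ \|v\|_\infty\le n,\ 1\le j\le n,$$
*special*. By alignment, two distinct special points differ in both coordinates, in the same direction, by at least $3n^2\tau$. They therefore form an increasing chain.

For each special point $s$ put $s^\pm=s\pm(n\tau,n\tau)$. For consecutive special points $s<s'$, join $s^+$ to $s'^-$ by a segment. Attach horizontal half-lines to the left of the first $s^-$ and to the right of the last $s^+$. Subdivide these segments and half-lines into pieces along which the coordinate sum increases by an amount in $[1/2,1]$. Call the division points, including the endpoints, *ordinary*.

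The second coordinates of all these points are bounded by a constant, and each segment has horizontal length at least $1$. So the first coordinates of consecutive points differ by at least a positive constant.

If $p_m\in[z-2n\tau,z+2n\tau)$, where $z$ is the coordinate sum of a special point, let $(W_m,w_m)$ be that point and replace $\tau$ by $2n\tau$. Otherwise take the last ordinary point whose coordinate sum is at most $p_m$, and keep $\tau$. Everything except alignment is now immediate.

For $0<|j|\le n$,
$$(v\cdot W+jW_m,\ v\cdot w+jw_m)=j\big((W_m,w_m)-s\big)$$
for some special point $s$. In terms of the old $\tau$, an ordinary point differs from $s$ by at least $n\tau$ in both coordinates, in the same direction. A special point either equals $s$ or differs from it in this way by at least $3n^2\tau\ge n(2n\tau)$. The case $j=0$ follows from the induction hypothesis. ∎

**Proposition 8.** Given $n,d,D$, there is $C$ such that for all $c$ and $K\ge2$, every finitely supported law $\mu$ has an $(n,t)$-tilt with $\log K\le t\le C\log K$ and
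$$\nu(X_i\ge u)\le(K^Cq_i/u)^u\quad(u\ge1),\qquad\nu(\hat X_i<e^{-t}q_i)\le2d\exp(-e^{-t}q_i).\tag{13}$$

*Proof.* Apply Lemma 7 with $m=2d$ and $5n$ in place of $n$. Let $\Lambda=C_1\log K$, where $C_1$ is a large constant chosen last. Until then, constants $C$ do not depend on $\Lambda$.

For $p_1\ge\dots\ge p_d\ge0$, apply the map of Lemma 7 to $(\Lambda^{-1}\log c,\ p)$. Write its output as
$$(W^0,S(p)),\qquad(w^0,s(p)),\qquad\tau(p).$$
The vectors $W^0,w^0$ do not depend on $p$. Put $z=S+s$. For $i<j$ we have $z_i-z_j\ge-2\tau$, so alignment gives
$$\text{either }(S_i,s_i)=(S_j,s_j),\quad\text{or }S_i-S_j\ge5\tau\text{ and }z_i-z_j\ge10\tau.\tag{14}$$
In particular, equal coordinates of $p$ have equal outputs. Define
$$b(p)=\Lambda\sum_{k=1}^d\int_{(0,p_k]}e^{\Lambda v}\,d_vS_k(p_1,\dots,p_{k-1},v).$$
Since $S_k$ is monotone in $v$ and within $2C_0$ of $v$, the $k$th term lies in $[0,C\Lambda e^{\Lambda p_k}]$. For large $p_1$, the first term is at least $\Lambda e^{\Lambda(p_1-C)}$.

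Extend $S,s$ to $[0,\infty)^d$ equivariantly under permutations, and extend $b,\tau$ symmetrically. Since $\mu$ has finite support, the function
$$p\mapsto\log\mu\big[e^{\Lambda(S(p)-W^0)\cdot X}\big]-b(p)$$
is bounded above. Choose $p$ at which it is within $\log2$ of its supremum, and number the species so that $p$ is sorted. Set
$$W=\Lambda(S(p)-W^0),\qquad w=\Lambda(s(p)-w^0),\qquad t=5\Lambda\tau(p).$$
This pair is $(n,t)$-aligned. Moreover $t+|w|\le C\Lambda$ and $|\log q_i-\Lambda z_i|\le\Lambda\tau$. By the choice of $p$,
$$\nu\big[e^{\Lambda(S(p')-S(p))\cdot X}\big]\le2e^{b(p')-b(p)}\qquad\text{for all }p'.\tag{15}$$

*Upper tails.* Fix $j$ and $v>z_j+\tau$. Let $k\le j$ be the first index with $p_k\le v$, and take $p'=(p_1,\dots,p_{k-1},v,\dots,v)$. For $i\ge k$,
$$S_i(p')=S_k(p')\ge S_k(p)\ge S_i(p).$$
By Lemma 7(c) and (14), $S_j(p')-S_j(p)\ge1/C_0$. This difference is also at least $v-z_j-C$. Finally, $b(p')-b(p)\le C\Lambda e^{\Lambda v}$. So (15) gives
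$$\nu(X_j\ge u)\le2\exp\Big(C\Lambda e^{\Lambda v}-\Lambda u\max(1/C_0,\ v-z_j-C)\Big).$$
Taking $v=\Lambda^{-1}\log u$ proves the first bound in (13), which is trivial when $u\le e^{\Lambda(z_j+\tau)}$. Taking $v=z_j+2\tau$ gives, for large $\Lambda$,
$$\nu(X_j\ge u)\le2e^{-u}\qquad\text{for }u\ge e^{\Lambda(z_j+3\tau)}.\tag{16}$$

*Lower tails.* Fix $j$ with $z_j\ge4\tau$. Permuting the coordinates of $p$ that have the same output as $j$ changes neither $S(p)$ nor $b(p)$. We may thus assume that $j$ is the last of them. By (14), $z_i\le z_j-10\tau$ and $p_i\le z_j-9\tau$ for $i>j$.

Obtain $p'$ by replacing $p_j$ with $v=z_j-2\tau$. This vector is still sorted. By Lemma 7(c), the $j$th term of $b$ falls by at least $\Lambda e^{\Lambda v}/C_0$. The later terms rise by at most $C\Lambda e^{\Lambda(z_j-9\tau)}$. Hence, for large $\Lambda$,
$$b(p')-b(p)\le-\Lambda e^{\Lambda v}/(2C_0).$$
The slopes $S_i$ are unchanged for $i<j$ and change by at most $C$ for $i\ge j$. With $u_0=e^{\Lambda(z_j-3\tau)}$, (15) therefore gives $\nu(\max_{i\ge j}X_i\le u_0)\le2e^{-u_0}$. Applying (16) to each $i>j$, we get
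$$\nu(X_j\le u_0)\le2d\,e^{-u_0}.\tag{17}$$
The event $\hat X_j<e^{-t}q_j$ is empty unless $z_j\ge4\tau$, and $e^{-t}q_j\le u_0$. So (17) proves the second bound in (13).

Finally, $z_j\ge-\tau$ for every $j$. By (16) and (17), $\nu(X\text{ not good})\le C\exp(-e^\Lambda)$ and $\nu[\Pi^2]\le e^{C\Lambda}$. Cauchy–Schwarz gives (3) once $C_1$ is large. ∎

## 5. Proof of Theorem 1

**Tails for bounded networks.** Take $n$ from Proposition 6 and a tilt from Proposition 8. Let $\Omega$ be the set of good states minimizing both $W$ and $w$, so $\nu(\Omega)\ge3/4$. Since
$$\mu(x)=\frac{\nu(x)e^{-W\cdot x}}{\nu[e^{-W\cdot X}]},$$
we have $\mu\le\frac43\nu$ everywhere and $\mu\ge\nu$ on $\Omega$. For $x\in\Omega$ and $x'\in\Gamma$, (1) gives
$$\frac{\pi(x')}{\pi(x)}\le e^{-E\cdot(x'-x)}(q/\hat x)^{x'-x}\le e^{t|x'-x|}.$$
Consequently
$$\mu\big(X\text{ is a }(C\log K)\text{-mode}\big)\ge\tfrac34,\tag{18}$$
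where $C$ depends only on the network.

Applying (2) to $x^*$ and a point of $\Omega$ shows that $q_i/\hat x_i^*\in[K^{-C},K^C]$. Part (ii) now follows from (13) and $\mu\le\frac43\nu$. The prefactors are absorbed by increasing $A$, since the lower-tail event is empty unless $\hat x_i^*\ge K^A$.

**Moments for bounded networks.** We may assume that some $x\in\Gamma$ satisfies $x\ge\alpha$, since otherwise both moments vanish. Add species $G,G'$. Replace each reaction by $y_r+G\to y_r'+G$, with rate $\lambda_r(x)x_G$. For a parameter $s>0$, add
$$\alpha+G\rightleftharpoons G',$$
with forward rate $s(x)_\alpha x_G$ and backward rate $x_{G'}$.

The new network is weakly reversible. It is bounded, because $x_G+x_{G'}$ is conserved and $x+x_{G'}\alpha$ stays in one old class. The new chain is a $K$-perturbation, with $c_G=1$, $c_{G'}=sc^\alpha$ and circulation $sc^\alpha$ on the new pair.

Consider the class containing the states $(x,1,0)$, $x\in\Gamma$, and let $\pi^s$ be its Poisson law. The stationary law on this class is proportional to
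$$\mu(x)\ \text{ at }(x,1,0),\qquad s(x)_\alpha\,\mu(x)\ \text{ at }(x-\alpha,0,1).$$
Choose $s=1/\mu[(X)_\alpha]$. Then $\{x_G=1\}$ and $\{x_{G'}=1\}$ both have mass $1/2$. By (18), each contains a $t$-mode of $\pi^s$, where $t=C_\alpha\log K$. The same argument applies to the unperturbed chain, with $s'=1/\pi[(X)_\alpha]$.

Take a $t$-mode $\xi$ of $\pi^s$ with $\xi_G=1$, and a $t$-mode $\xi'$ of $\pi^{s'}$ with $\xi'_{G'}=1$. Lemma 5 for the new network, applied to coordinate $G$, gives $g$ with $g_G=-1$ and hence $g_{G'}=1$. Then
$$e^{2Lt}\ge\frac{\pi^s(\xi+g)}{\pi^s(\xi)}\cdot\frac{\pi^{s'}(\xi'-g)}{\pi^{s'}(\xi')}=\frac s{s'}\,Q_g(\xi,\xi')\ge\frac s{s'}.$$
By symmetry $s'/s\le e^{2Lt}$. This proves (i).

**General networks.** Add a species $Y$ and replace each complex $y$ by $y+(D-|y|)Y$. The resulting network conserves the total count, so it is bounded. For a large integer $M$, set $c_Y=M$ and use the rates
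$$\lambda_r(x)\,\frac{(x_Y)_{D-|y_r|}}{M^{D-|y_r|}}$$
on the class $\Gamma_M$ of $(x^*,M)$. This is a $K$-perturbation. The state $(x^*,M)$ is a $(\log K)$-mode, because $k=M$ maximizes $M^k/k!$.

Forgetting $Y$ identifies the classes $\Gamma_M$ with sets increasing to $\Gamma$. The Poisson weight of $x$ is proportional to $c^x/x!$ times a factor that is at most $1$ and tends to $1$. So the Poisson moments converge to those of $\pi$.

The stationary laws $\mu_M$ satisfy (i) and (ii) uniformly in $M$. By (ii), a subsequence converges, with all moments, to a law $\mu$ satisfying (i) and (ii). The rates converge pointwise, so $\mu$ solves the original balance equations.

The case of a singleton class is trivial. Otherwise $\mu(x)\sum_r\lambda_r(x)$ is a non-zero finite invariant measure for the irreducible jump chain. That chain is therefore recurrent. Hence the process does not explode, and $\mu$ is its unique stationary law. ∎

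## 6. Proof of Theorem 2

Put $\omega(x)=(2K)^{-|x-x^*|}$ and $\pi'\propto\omega\pi$. Since $x^*$ is a $(\log K)$-mode, $\pi'(x)\le2^{-|x-x^*|}\pi'(x^*)$. Thus $\pi'(x^*)\ge3^{-d}$. The rates
$$\lambda'_r(x)=\lambda^*_r(x)\,\omega(x-y_r)/\omega(x)$$
define a $K^{2D}$-perturbation. Its stationary law is $\pi'$, because
$$\pi'(z+y_r)\,\lambda_r'(z+y_r)\propto J_r\,\omega(z)\,c^z/z!$$
and $J$ is a circulation.

Now form a network with two copies of the original reactions. One is catalysed by a new species $G$ and has rates $\lambda$. The other is catalysed by $G'$ and has rates $B\lambda'$, where $B>0$. Add $G\rightleftharpoons G'$ at rate $1/T$ in both directions, and take $x_G+x_{G'}=1$.

For all $B$ and $T$, this is a $K^{2D}$-perturbation with $c_G=c_{G'}=1$, and the $X$-marginal of its Poisson law is $\pi$. Let $\mu_B$ and $\mu_B'$ be the stationary laws of $X$ conditioned on $x_G=1$ and on $x_{G'}=1$. Each condition has probability $1/2$. So $\mu_B$ satisfies the upper bounds of Theorem 1 up to a factor $2$, with exponents independent of $B$ and $T$.

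Let $\mathsf R$ be the transition kernel of the $\lambda$-chain at an independent exponential time of mean $T$. Let $\mathsf R_B'$ be the same kernel for the $B\lambda'$-chain. Conditioning on the last switch between $G$ and $G'$ gives
$$\mu_B=\mu_B'\mathsf R,\qquad\mu_B'=\mu_B\mathsf R_B'.$$
The family $(\mu_B)$ is tight and the $\lambda'$-chain is ergodic. Thus $\mu'_B\to\pi'$ and $\mu_B\to\pi'\mathsf R$ in total variation as $B\to\infty$. The upper bounds pass to $\pi'\mathsf R$ by Fatou's lemma. Finally,
$$\mu_T\le e\,\delta_{x^*}\mathsf R\le e\,3^d\,\pi'\mathsf R.\qquad∎$$

## 7. Proof of Theorem 4

Constants in this section do not depend on $N$. Write $\sim_f$ for equivalence in the fast network.

**Step 1: truncation.** Put $R(x)=\max_i\max(\hat x_i/c_i,\ c_i/\hat x_i)$. By (1), $x$ is a $(\log R(x))$-mode both of its class and of its fast class. The initial condition implies $c_i\ge1/K$.

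The tail bounds of Theorem 2 give $\mu_T[R^k]\le C_k$ for every $k$. Theorem 1(ii), applied to the fast network with $2R(x)$ in place of $K$, gives $\pi_x[R^k]\le C_kR(x)^{C_k}$.

For $M\ge2$ put
$$\vartheta(x)=\min\big(1,(M-R(x))_+\big),\qquad V(x)=\vartheta(x)\sum_{x'}\pi_x(x')\,\vartheta(x')\big(u(x)-u(x')\big).$$
Since $0\le u\le R^{|\alpha|}$, the function $V$ is bounded uniformly in $N$, and
$$\mu_T\big[|u-\bar u-V|\big]\le C/M.$$
It is therefore enough to prove, for fixed $M$,
$$\mathbb E\Big|\frac1T\int_0^TV(X_s)\,ds\Big|\to0.\tag{19}$$
The supremum over times then follows from a finite grid, because $V$ is bounded and the hypotheses persist when $T$ is multiplied by a fixed constant.

**Step 2: a static estimate.** For a probability density $h$ with respect to $\pi$, let
$$\mathcal E(h)=\sum_{r\in\mathcal R_f}\sum_x\pi(x)\frac{(x)_{y_r}}{c^{y_r}}\Big(\sqrt{h(x+\zeta_r)}-\sqrt{h(x)}\Big)^2 .$$
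We claim that along any sequence of densities,
$$\mathcal E(h)\to0\quad\Longrightarrow\quad\pi[Vh]\to0.\tag{20}$$
Passing to a subsequence, assume that each $c_i$ either tends to infinity ($i$ is *abundant*) or stays bounded ($i$ is *discrete*). Put $\mathcal B=\{R\le M\}$.

Fix $g\in\mathbb Z^d$. By Dickson's lemma, whenever $x+g\sim_fx$, these states are joined by a translate of one of finitely many fast paths. For $x\in\mathcal B$, the weight $\pi$ changes by a bounded factor along such a path, and the factors $(x)_{y_r}/c^{y_r}$ of its steps are bounded below. Cauchy–Schwarz gives
$$\sum_{x\in\mathcal B,\ x+g\sim_fx}\pi(x)\,|h(x+g)-h(x)|\le C_g\sqrt{\mathcal E(h)}\to0.\tag{21}$$

Consider the law of pairs
$$m(x,x')=h(x)\pi(x)\pi_x(x').$$
Call the exchange $(x,x')\mapsto(x+g,x'-g)$ *allowed* if all four states lie in one fast class. It is injective, and it multiplies $\pi(x)\pi_x(x')$ by $Q_g(x,x')$. By (21), if it is allowed on a set $\mathcal D\subset\mathcal B^2$, the image of $\mathcal D$ has mass at least
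$$\big(\inf_{\mathcal D}Q_g\big)\big(m(\mathcal D)-o(1)\big).$$

*The abundant coordinates agree.* Fix an abundant $i$, a number $\epsilon>0$ and an integer $k$. Suppose $x\sim_fx'$ lie in $\mathcal B$ and $|x_i-x_i'|\ge\epsilon c_i$. For large $N$, applying Lemma 5 successively $k$ times gives an allowed exchange with $|g|\le kL$ and $Q_g\ge(1+\epsilon/(3M))^k$. There are at most $(2kL+1)^d$ possible $g$, so
$$\limsup_N\ m\big(\mathcal B^2\cap\{|x_i-x_i'|\ge\epsilon c_i\}\big)\le(2kL+1)^d\Big(1+\frac{\epsilon}{3M}\Big)^{-k}.$$
Letting $k\to\infty$ shows that the left side is zero.

*The discrete coordinates can be swapped.* The discrete part of a state in $\mathcal B$ has finitely many possible values. For each pair of values realized by some states $a\sim_fa'$ in $\mathbb N^d$, fix such states and put $g=a'-a$.

For large $N$, every pair $x\sim_fx'$ in $\mathcal B^2$ with these discrete parts satisfies $x\ge a$ and $x'\ge a'$. The exchange by $g$ is then allowed and swaps the discrete parts. Different pairs of discrete parts have disjoint images.

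If also $|x_i-x_i'|<\epsilon c_i$ for every abundant $i$, then $Q_g=1+O(\epsilon)+o(1)$. Moreover, the bounded non-negative function $\Phi(x,x')=\vartheta(x)\vartheta(x')u(x)$ satisfies
$$\Phi(x+g,x'-g)=\Phi(x',x)+O(\epsilon)+o(1).$$
Summing and using (21), we obtain
$$m[\Phi(X,X')]\ge m[\Phi(X',X)]-O(\epsilon)-o(1).$$
The same argument for $(x,x')\mapsto\Phi(x',x)$ gives the reverse inequality. The difference of these two expectations is $\pi[Vh]$, so (20) follows.

**Step 3: entropy.** Let $\mathbb P$ be the law of our process on $[0,T]$, and let $\mathbb P^*$ be the law of the stationary process with rates $\lambda^*$. Only the slow rates differ. The relative entropy formula for jump processes and Step 1 give
$$\mathrm{Ent}(\mathbb P|\mathbb P^*)\le-\log\pi(X_0)+CT\sum_{r\in\mathcal R_s}\mu_T[\lambda^*_r]\le C\Big(|c|+T\max_{\mathcal R_s}J_r\Big).$$
Here we used $\pi(x)\ge e^{-|c|}c^x/x!$. With $J_{\min}=\min_{\mathcal R_f}J_r$, the last bound equals $C\varepsilon_NJ_{\min}T$.

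The Feynman–Kac inequality [KL, Appendix 1, §7] gives, for real $\beta$,
$$\log\mathbb E^*\exp\Big(\beta\int_0^TV(X_s)\,ds\Big)\le T\sup_h\Big\{\beta\,\pi[Vh]-\tfrac12J_{\min}\,\mathcal E(h)\Big\}.$$
Unbounded rates cause no difficulty. One kills the process outside a finite set, differentiates the squared $L^2(\pi)$ norm of the Feynman–Kac semigroup, and lets the set increase.

Take $\beta=\pm J_{\min}\sqrt{\varepsilon_N}$. The entropy inequality $\mathbb E Y\le\mathrm{Ent}(\mathbb P|\mathbb P^*)+\log\mathbb E^*e^Y$, together with $e^{|y|}\le e^y+e^{-y}$, yields
$$\mathbb E\Big|\frac1T\int_0^TV(X_s)\,ds\Big|\le C\sqrt{\varepsilon_N}+\sup_h\Big\{|\pi[Vh]|-\frac{\mathcal E(h)}{2\sqrt{\varepsilon_N}}\Big\}.$$
Since $V$ is bounded, the expression in braces is positive only if $\mathcal E(h)=O(\sqrt{\varepsilon_N})$. By (20), the right side tends to zero. This proves (19). ∎
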